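\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ffrm}{{\mathfrak m}}
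\newcommand{\bU}{{\mathbf U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Hord}{H^\ast_{\ord}(U)}
\newcommand{\Tord}{\bbT^S_{\ord}(U)}
\newcommand{\Tuniv}{\bbT^{S,\mathrm{univ}}}
\newcommand{\Qpbar}{\overline{\bbQ}_p}
\newcommand{\Zpbar}{\overline{\bbZ}_p}

\title{Cyclic automorphic induction and the Leopoldt conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khare and Thorne showed that Hida's conjecture on the dimension of the ordinary cohomology of $\GL_n$ over CM fields implies Leopoldt's conjecture for totally real Galois fields of degree $n$. Their proof combines potential automorphy with an automorphy lifting theorem, and assumes two further conjectures on the Galois representations attached to torsion classes.

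We give a short proof that treats the elements of the Galois group one at a time, so that automorphic induction is needed only for cyclic extensions, where it is known. The two further conjectures, the restrictions on the prime $p$, and the assumption that the field is Galois all become unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$ and an integer $n \geq 2$, and let $F$ be an imaginary CM field. To a sufficiently small level $U \subset \GL_n(\bbA_F^\infty)$, Hida's theory attaches a module $\Hord$, the limit of the ordinary homology groups of a tower of locally symmetric spaces for $\GL_n$ over $F$. It is finite over the Iwasawa algebra $\Lambda$ of the diagonal torus of $\PGL_n$, and a Hecke algebra $\Tord$ acts on it. (The definitions are recalled in \S\ref{sec_setup}.) Hida's non-abelian Leopoldt conjecture \cite{Hid98} predicts that its codimension over $\Lambda$ is
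\[ l_0 = (n-1)[F:\bbQ]/2. \]
Khare and Thorne formulate it as follows \cite[Conjecture 1.1]{KT17}.

\begin{conjecture}\label{conj_hida}
For every non-Eisenstein maximal ideal $\ffrm$ of $\Tord$, the $\Lambda$-module $\Hord_\ffrm$ has dimension $\dim \Lambda - l_0$.
\end{conjecture}

Hida showed that his conjecture implies the classical Leopoldt conjecture for a totally real field $K$, granted automorphic induction of Hecke characters for $K/\bbQ$. Such induction is not known for insoluble extensions. Khare and Thorne found a way around it \cite[Theorem 1.2]{KT17}: they deduce Leopoldt's conjecture for $(K,p)$ from Conjecture \ref{conj_hida} for all CM fields, provided that $K/\bbQ$ is Galois of degree $n < p$ and $K \cap \bbQ(\zeta_p) = \bbQ$. They also assume two conjectures on the existence and local properties of Galois representations with coefficients in Hecke algebras \cite[Conjectures 6.18 and 6.27]{KT17}. We give a simpler proof of their theorem, in the following stronger form.

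\begin{theorem}\label{thm_intro}
Let $p$ be any prime, and let $K$ be any totally real field of degree $n$. If Conjecture \ref{conj_hida} holds for $p$, $n$ and all imaginary CM fields $F$, then Leopoldt's conjecture holds for $(K,p)$; that is, $K$ has no $\bbZ_p$-extension besides the cyclotomic one.
\end{theorem}

The argument of \cite{KT17} induces a character along the whole of $K/\bbQ$, after base change to a CM field. It makes the resulting Galois representation automorphic by potential automorphy \cite{BLGGT14}, and then compares its deformation ring with a Hecke algebra by adapting the patching method of Calegari--Geraghty \cite{CG18}. We know of no other earlier proof. Forms of the two auxiliary conjectures have since been established, up to nilpotent ideals and under further hypotheses \cite{Sch15, ACC23}. For other uses of the non-abelian Leopoldt conjecture, see \cite{KR, BGW}.

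Our strategy is the following. Leopoldt's conjecture asserts the vanishing of a vector space $\cL(K)$, which satisfies Galois descent and is zero for $\bbQ$. When $K$ is Galois, it is therefore enough to show that each single element $g \in \Gal(K/\bbQ)$ acts trivially on $\cL(K)$. We extend $g$ to a generator of the Galois group of a \emph{cyclic} extension $M/F$ of CM fields, of degree exactly $n$. For $M/F$, automorphic induction is a theorem of Arthur and Clozel. Inducing the finite order twists of one Hecke character of $M$ gives a family whose dimension exceeds the conjectured one by at least $\dim \cL(M) - \dim \cL(F)$. Conjecture \ref{conj_hida} thus forces $\cL(M) = \cL(F)$, and $g$ acts trivially.

No deformation theory, patching or potential automorphy is involved, and all cohomology has constant coefficients. Beyond class field theory and standard facts about arithmetic groups and principal series, we quote two results: cyclic automorphic induction, and the contribution of cusp forms to cohomology (Theorems \ref{thm_induction} and \ref{thm_cuspidal}). The proof in \cite{KT17} also rests on both theories, the first by way of \cite{BLGGT14}. We take definitions from \cite{KT17}, but none of its results.

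Several of the ideas are due to others. That induced families detect the Leopoldt defect is Hida's observation \cite{Hid98}, and \S\ref{sec_induced} is a version of it over a CM base. The passage to an auxiliary CM field and the count of characters with fixed determinant appear, on the Galois side, in \cite[\S 7]{KT17}. Proposition \ref{prop_control} is an easy part of Hida's control theorem (\cite{Hid95}, \cite[\S 6.3]{KT17}), proved by his method. The Galois action on $\cL(K)$ is a classical tool; see \cite{FJ} for a recent account. What we add is the reduction to one automorphism at a time in \S\ref{sec_leopoldt}. It uses the device of crossing with a cyclotomic field, familiar from the proofs of Chebotarev's density theorem and Artin's reciprocity law.

The paper is organized as follows. In Section \ref{sec_ordinary} we show that ordinary eigenclasses of finite level lie in the support of $\Hord$. In Section \ref{sec_induced} we construct many such classes from a cyclic extension. In Section \ref{sec_leopoldt} we choose the extension and prove Theorem \ref{thm_intro}.

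\subsection{Notation}\label{sec_notation}

We fix an isomorphism $\Qpbar \cong \bbC$ and use it to identify these fields. We write $\cO$ for the ring of integers of an arbitrary finite extension $E \subset \Qpbar$ of $\bbQ_p$. If $L$ is a number field, then $G_L$ is its absolute Galois group, $L_p = L \otimes \bbQ_p$ and $L_\infty = L \otimes \bbR$. At a finite place $v$ we write $\cO_v$ for the completed local ring, $\varpi_v$ for a uniformizer, and $q_v = |\varpi_v|_v^{-1}$ for the order of the residue field. The Artin map takes $\varpi_v$ to a geometric Frobenius element $\Frob_v$. If $L$ is a CM field, then $L^+$ is its maximal totally real subfield and a bar denotes complex conjugation.

The Leopoldt kernel and the Leopoldt defect of a number field $L$ are
\[ \cL(L) = \ker\left( \log_p : \cO_L^\times \otimes_\bbZ \bbQ_p \to L_p \right), \qquad \delta(L) = \dim_{\bbQ_p} \cL(L). \]
Evidently $\cL(\bbQ) = 0$. If $L \subset L'$ then $\cL(L) \subset \cL(L')$, and if $L'/L$ is Galois then taking invariants gives
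\begin{equation}\label{eqn_descent}
\cL(L) = \cL(L')^{\Gal(L'/L)}.
\end{equation}
Let $\Gamma_L$ be the Galois group of the compositum of all $\bbZ_p$-extensions of $L$, or equivalently the maximal torsion-free pro-$p$ quotient of $\bbA_L^\times/L^\times$. By class field theory \cite[\S 13.1]{Was97}, the groups $L_\infty^\times$ and $\cO_v^\times$ ($v \nmid p$) map trivially to $\Gamma_L$, the group $\prod_{v | p}(1 + \varpi_v \cO_v)$ has open image, and
\begin{equation}\label{eqn_rank}
\rank_{\bbZ_p} \Gamma_L = 1 + r_2(L) + \delta(L).
\end{equation}
Leopoldt's conjecture for $(L,p)$ is the assertion that $\delta(L) = 0$.

\section{Ordinary completed cohomology}\label{sec_ordinary}

\subsection{Set-up}\label{sec_setup}

Let $F$ be an imaginary CM field and let $G = \GL_n$. Let $X$ be the quotient of $G(F_\infty)$ by its center and a maximal compact subgroup. For an open compact subgroup $U = \prod_v U_v$ of $G(\widehat{\cO}_F)$, put
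\[ X_U = G(F) \backslash \left( G(\bbA_F^\infty)/U \times X \right). \]
As in \cite{KT17}, we call $U$ good if all the groups $G(F) \cap gUg^{-1}$ are neat: the eigenvalues of each element generate a torsion-free group. An element of such a group which fixes a point of $X$ has finite order modulo the center, and is therefore scalar. So $X_U$ is a manifold when $U$ is good. Its homology is finitely generated \cite{BS73}.

For $v | p$ and $c \geq b \geq 1$, let $I_v(b,c) \subset G(\cO_v)$ consist of the matrices that are upper triangular modulo $\varpi_v^c$ and whose diagonal entries are all congruent modulo $\varpi_v^b$. Fix a good $U$ with $U_v = I_v(1,1)$ for all $v | p$. Let $U(b,c)$ be obtained by replacing these factors with $I_v(b,c)$, and write $X(b,c) = X_{U(b,c)}$. Put
\[ \Delta_b = \prod_{v | p} (1 + \varpi_v^b \cO_v)^n / (\text{scalars}), \qquad \Delta = \Delta_1, \qquad \Lambda = \cO\llbracket \Delta \rrbracket. \]
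Then $\dim \Lambda[1/p] = (n-1)[F:\bbQ] = 2 l_0$. The diagonal entries identify $U(b,c)/U(c,c)$ with $\Delta_b/\Delta_c$. This group acts freely on $X(c,c)$, with quotient $X(b,c)$, because every scalar in $U(b,c)$ lies in $U(c,c)$.

Let $S$ be a finite set of finite places, containing those above $p$, outside which $U_v = G(\cO_v)$. For $1 \leq i \leq n$ let $\alpha_{v,i} = \diag(\varpi_v, \dots, \varpi_v, 1, \dots, 1)$, where $\varpi_v$ occurs $i$ times, and let $\alpha_p = \prod_{v | p} \prod_i \alpha_{v,i}$. If $V$ is any $\cO[G(\bbA_F^\infty)]$-module, then double cosets act on $V^{U(b,c)}$. We write $T_v^i$ (for $v \notin S$) or $\bU_v^i$ (for $v | p$) for the operator defined by $\alpha_{v,i}$, and $\bU_p$ for the one defined by $\alpha_p$. The group $\Delta$ acts through diagonal matrices.

Let $N$ be the group of upper triangular unipotent matrices in $\prod_{v | p} G(\cO_v)$. There is an Iwahori decomposition $\prod_{v | p} I_v(b,c) = N \cdot B^-(b,c)$, where $B^-(b,c)$ is the subgroup of lower triangular elements. If $\alpha$ is a product of matrices $\alpha_{v,i}$ with $v | p$, then $\alpha^{-1} B^-(b,c) \alpha \subset B^-(b,c)$. Hence the double coset of $\alpha$ acts by
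\begin{equation}\label{eqn_U_operator}
f \mapsto \sum_{u \in N/\alpha N \alpha^{-1}} u \alpha f.
\end{equation}
This formula is multiplicative in $\alpha$, commutes with $\Delta$, and does not involve $b$ or $c$. So the polynomial ring $\Tuniv = \Lambda[\{T_v^i\}, \{\bU_v^i\}]$ acts compatibly on all the modules $V^{U(b,c)}$. Moreover $\alpha_p^{-1} B^-(b,c) \alpha_p \subset B^-(b,c+1)$, so for $\alpha = \alpha_p$ the same formula describes the double coset $U(b,c) \alpha_p U(b,c+1)$. It follows that
\begin{equation}\label{eqn_contraction}
\bU_p V^{U(b,c+1)} \subset V^{U(b,c)}.
\end{equation}

Given an $\cO$-module $A$, we can take for $V$ the $G(F)$-invariant $A$-valued functions on pairs $(g,s)$, where $g \in G(\bbA_F^\infty)$ and $s$ is a singular $j$-simplex in $X$, with $G(\bbA_F^\infty)$ acting by right translation. Then $V^{U(b,c)}$ is the group $C^j(X(b,c),A)$ of singular cochains. This defines the action of $\Tuniv$ on cohomology; on homology it acts by the transposed operators. The ordinary part of homology or cohomology is the largest direct summand on which $\bU_p$ is invertible. Ignoring the grading, we have by definition
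\[ \Hord = \varprojlim_c H_\ast(X(c,c), \cO)_\ord, \]
and $\Tord$ is the image of $\Tuniv$ in $\End_\Lambda(\Hord)$. A maximal ideal $\ffrm$ of $\Tord$ is non-Eisenstein if there is a continuous irreducible representation $\overline{\rho}$ of $G_F$ over an algebraic closure of the residue field such that, for all $v \notin S$, $\overline{\rho}$ is unramified at $v$ and the characteristic polynomial of $\overline{\rho}(\Frob_v)$ is the reduction of
\[ P_v(Y) = Y^n + \sum_{i=1}^n (-1)^i q_v^{i(i-1)/2} T_v^i Y^{n-i}. \]

\subsection{Classical points}

We say that an $\cO$-algebra homomorphism $x : \Tuniv \to \Zpbar$ is a \emph{classical ordinary point} if $x(\bU_p)$ is a unit and $x$ is the system of eigenvalues of a non-zero class in $H^j(X(b,b), \Qpbar)$ for some $j$ and $b$.

\begin{proposition}\label{prop_control}
\begin{enumerate}
\item $\Hord$ is a finite $\Lambda$-module.
\item Every classical ordinary point $x$ factors through $\Tord$. If $\ffrm \subset \Tord$ is the kernel of its reduction $\Tord \to \overline{\bbF}_p$, then $x$ vanishes on $\Ann_\Lambda \Hord_\ffrm$.
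\end{enumerate}
\end{proposition}

\begin{proof}
Consider the complex of $\Tuniv$-modules
\[ C^\bullet = \varinjlim_c C^\bullet(X(c,c), E/\cO)[\bU_p^{-1}], \]
on which $\Delta$ acts discretely, and put $D^j = H^j(C^\bullet)$. Each group $H^j(X(c,c), E/\cO)$ is a union of finite $\bU_p$-stable subgroups, so inverting $\bU_p$ on it amounts to taking its ordinary part. Thus $\bigoplus_j D^j$ is the Pontryagin dual of $\Hord$. It vanishes in degrees above $\dim X$.

For $c \geq b$, the group $\Delta_b/\Delta_c$ permutes the singular simplices of $X(c,c)$ freely. So $C^j(X(c,c), E/\cO)$ is a coinduced $\Delta_b/\Delta_c$-module, with invariants $C^j(X(b,c), E/\cO)$. Passing to direct limits, we see that $C^j$ is $\Delta_b$-acyclic and that
\[ (C^\bullet)^{\Delta_b} = \varinjlim_c C^\bullet(X(b,c), E/\cO)[\bU_p^{-1}] = C^\bullet(X(b,b), E/\cO)[\bU_p^{-1}], \]
the second equality by (\ref{eqn_contraction}). We therefore have a Hochschild--Serre spectral sequence of $\Tuniv$-modules
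\[ E_2^{i,j} = H^i(\Delta_b, D^j) \Rightarrow H^{i+j}(X(b,b), E/\cO)_\ord. \]

For the first part, take $b = 1$, and suppose inductively that the dual $(D^k)^\vee$ is finite over $\Lambda$ for all $k < j$. For such $k$, the module $(E_2^{i,k})^\vee = \Tor_i^\Lambda((D^k)^\vee, \cO)$ is finite over $\cO$. So is the dual of the abutment. Hence so is $(E_2^{0,j})^\vee = (D^j)^\vee \otimes_\Lambda \cO$, and the topological Nakayama lemma shows that $(D^j)^\vee$ is finite over $\Lambda$.

For the second part, regard an eigenclass for $x$ as a non-zero $\cO$-linear map $H_j(X(b,b), \cO) \to \Qpbar$. It factors through the ordinary part, since $x(\bU_p)$ is a unit. If $a \in \Tuniv$ kills $\Hord$, then it kills the $E_2$-page. So $a^{j+1}$ kills $H^j(X(b,b), E/\cO)_\ord$ and its dual $H_j(X(b,b), \cO)_\ord$, whence $x(a) = 0$. Thus $x$ factors through $\Tord$. Finally, if $a \in \Lambda$ kills $\Hord_\ffrm$, then by the first part $sa = 0$ in $\Tord$ for some $s \notin \ffrm$. As $x(s) \neq 0$, we get $x(a) = 0$.
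\end{proof}

\section{Induced Hecke characters}\label{sec_induced}

\subsection{Two classical theorems}

If $\xi_1, \dots, \xi_n$ are unitary characters of the multiplicative group of a local field, we write $I(\xi_1, \dots, \xi_n)$ for the associated normalized principal series representation of $\GL_n$. It is irreducible. Up to isomorphism it depends neither on the order of the characters nor on whether one induces from the upper or the lower triangular Borel subgroup.

\begin{theorem}[Arthur--Clozel, Henniart]\label{thm_induction}
Let $M/F$ be a cyclic extension of number fields of degree $n$, and let $\xi$ be a unitary character of $\bbA_M^\times/M^\times$ with $n$ distinct $\Gal(M/F)$-conjugates. There is a cuspidal automorphic representation $\pi$ of $\GL_n(\bbA_F)$ with the following properties.
\begin{enumerate}
\item If a place $v$ of $F$, finite or infinite, splits into $n$ places $w_1, \dots, w_n$ of $M$, then $\pi_v \cong I(\xi_{w_1}, \dots, \xi_{w_n})$.
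\item If $v$ is finite and both $M/F$ and $\xi$ are unramified above $v$, then $\pi_v$ is unramified, and its Satake parameters are the roots of $\prod_{w | v} (Y^{[M_w:F_v]} - \xi(\varpi_w))$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Ch.~3, \S\S 4--6]{AC89} and \cite{Hen12}. The latter treats cyclic extensions of arbitrary degree and proves local compatibility at every finite place. At the infinite places, the first property follows because the base change of $\pi$ to $M$ is the isobaric sum of the conjugates of $\xi$, and base change is compatible with localization at every place \cite[Ch.~3, Theorem 5.1]{AC89}.
\end{proof}

\begin{theorem}\label{thm_cuspidal}
Let $F$ be an imaginary CM field, and let $\eta$ be the character $z \mapsto z/\sqrt{z \overline{z}}$ of $\bbC^\times$. Let $\pi$ be a cuspidal automorphic representation of $\GL_n(\bbA_F)$ with $\pi_v \cong I(\eta^{n-1}, \eta^{n-3}, \dots, \eta^{1-n})$ for all $v | \infty$. Then for every good subgroup $U'$ there is a Hecke-equivariant embedding $(\pi^\infty)^{U'} \hookrightarrow H^j(X_{U'}, \bbC)$ for some $j$.
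\end{theorem}

\begin{proof}
The representation $\pi_\infty$ has trivial central character and non-zero relative Lie algebra cohomology with trivial coefficients (\cite[Ch.~III, \S 5]{BW00}, \cite[Lemme 3.14]{Clo90}), and cuspidal cohomology injects into cohomology (\cite[\S 5]{Bor81}, \cite[\S 3.5]{Clo90}).
\end{proof}

\subsection{An algebraic Hecke character}\label{sec_character}

For the rest of \S\ref{sec_induced}, let $M/F$ be an extension of imaginary CM fields satisfying the following conditions:
\begin{itemize}
\item[(a)] $M/F$ is cyclic of degree $n$ and everywhere unramified.
\item[(b)] Every $p$-adic place of $F^+$ splits completely in $M$.
\end{itemize}
By (b), no $p$-adic place $v$ of $F$ is equal to $\overline{v}$. We can therefore number the places of $M$ above each such $v$ as $w(v,1), \dots, w(v,n)$, in such a way that $\overline{w(v,i)} = w(\overline{v}, n+1-i)$. The numbering identifies $M_p^\times = \prod_{v | p} (F_v^\times)^n$ with the diagonal torus of $G(F_p)$, and $F_p^\times$ with the scalars.

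If $\tau : M \hookrightarrow \Qpbar = \bbC$ induces the place $w(v,i)$, put $k_\tau = i - 1$. Then $k_\tau + k_{\overline{\tau}} = n-1$. As $\tau$ runs over the extensions of a given embedding of $F$, the integer $k_\tau$ takes each of the values $0, \dots, n-1$ once.

Choose distinct primes $\ell, \ell' \neq p$ that split completely in $M(\zeta_3)$, and a place $y$ of $M$ above $\ell'$. Note that $\ell \equiv \ell' \equiv 1 \bmod 6$.

\begin{lemma}\label{lem_character}
There is a continuous character $\chi : \bbA_M^\times/M^\times \to \bbC^\times$ such that:
\begin{enumerate}
\item $\chi(z) = \prod_\tau \tau(z)^{-k_\tau}$ for $z \in M_\infty^\times$.
\item $\chi$ is trivial on the elements of $\widehat{\cO}_M^\times$ congruent to $1$ modulo $\ell \ell'$.
\item $\chi|_{\cO_y^\times}$ is non-trivial of order prime to $p$, and $\chi$ is unramified at $\sigma y$ for all $\sigma \neq 1$ in $\Gal(M/F)$.
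\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon$ be a character of $(\cO_y/\varpi_y)^\times = \bbF_{\ell'}^\times$ whose order is $2$ or $3$ and is not $p$. Let $W$ be the group of elements of $\widehat{\cO}_M^\times$ congruent to $1$ modulo $\ell$. On $M_\infty^\times \times W$, define
\[ \chi(z,a) = \epsilon\big( (a/\overline{a})_y \big) \prod_\tau \tau(z)^{-k_\tau}. \]
An element $u \in M^\times$ lying in this group is a unit congruent to $1$ modulo $\ell$. Then $u/\overline{u}$ is a root of unity congruent to $1$ modulo $\ell$, so $u = \overline{u}$. Also $\Nm_{M^+/\bbQ}(u) = \pm 1$ is congruent to $1$ modulo $\ell$, so $\chi(u) = \Nm_{M^+/\bbQ}(u)^{1-n} = 1$. Hence $\chi$ defines a character of an open subgroup of finite index in $\bbA_M^\times/M^\times$, and we extend it arbitrarily. The three properties hold by construction, since $\sigma y \notin \{y, \overline{y}\}$ for $\sigma \neq 1$.
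\end{proof}

The formula $\widehat{\chi}(a) = \chi(a^\infty) \prod_\tau \tau(a_p)^{-k_\tau}$ defines a continuous character $\bbA_M^\times \to \Qpbar^\times$ which is trivial on $M^\times M_\infty^\times$. It is thus a character of $G_M$, and takes values in $\Zpbar^\times$. By the third part of the lemma, its reduction $\chi_0 : G_M \to \overline{\bbF}_p^\times$ is ramified at $y$ and at no other $\Gal(M/F)$-conjugate of $y$. The $n$ conjugates of $\chi_0$ are therefore distinct, and
\[ \overline{\rho} = \Ind_{G_M}^{G_F} \chi_0 \]
is irreducible.

Let $S$ be the set of places of $F$ dividing $p \ell \ell'$. By (a), $\overline{\rho}$ is unramified outside $S$. Define $U$ by taking $U_v = I_v(1,1)$ for $v | p$, $U_v = \ker(G(\cO_v) \to G(\cO_v/\varpi_v))$ for $v | \ell \ell'$, and $U_v = G(\cO_v)$ otherwise. This subgroup is good, since for $v | \ell$ the eigenvalues of elements of $U_v$ lie in the torsion-free group $1 + \ell \overline{\bbZ}_\ell$.

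\subsection{The family of twists}

The inclusion $\bbA_F^\times \subset \bbA_M^\times$ induces a map $\Gamma_F \to \Gamma_M$. Let $\Gamma \cong \bbZ_p^r$ be its cokernel modulo torsion. Since $r_2(M) - r_2(F) = l_0$, formula (\ref{eqn_rank}) gives
\begin{equation}\label{eqn_r}
r \geq l_0 + \delta(M) - \delta(F).
\end{equation}
The map $M_p^\times \to \Gamma$ is trivial on the scalars. It therefore induces a map $\Delta \to \Gamma$, whose image $\Gamma'$ is open.

\begin{proposition}\label{prop_points}
There is a non-Eisenstein maximal ideal $\ffrm \subset \Tord$ with the following property. For every finite order character $\psi$ of $\Gamma$, there is a classical ordinary point $x_\psi$ whose reduction has kernel $\ffrm$ and which satisfies $x_\psi(t) = \psi(t)$ for all $t \in \Delta$.
\end{proposition}

\begin{proof}
View $\psi$ as a Hecke character of $M$. It has $p$-power order, is unramified outside $p$, and is trivial on $M_\infty^\times$ and on $\bbA_F^\times$. Put $\xi = \chi \psi \| \cdot \|^{(n-1)/2}$, where $\| \cdot \|$ is the idele norm. The component of $\xi$ at the infinite place defined by $\tau$ is $\eta^{n-1-2k_\tau} \circ \tau$, so $\xi$ is unitary. Its conjugates are distinct by the third part of Lemma \ref{lem_character}. Theorem \ref{thm_induction} gives a cuspidal representation $\pi$, which satisfies the hypothesis of Theorem \ref{thm_cuspidal} by our choice of the $k_\tau$. We now choose a non-zero vector in $\pi$ at each finite place.

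For $v \notin S$, take the spherical vector. On it $T_v^i$ acts as $q_v^{i(n-i)/2}$ times the $i$th elementary symmetric function of the Satake parameters. So $P_v(Y)$ acts as
\begin{equation}\label{eqn_hecke_polynomial}
\prod_{w | v} \left( Y^{[M_w:F_v]} - \chi\psi(\varpi_w) \right).
\end{equation}

For $v | \ell \ell'$, the place $v$ splits completely in $M$, and $\pi_v$ is induced from characters that are trivial on $1 + \varpi_v \cO_v$. Take a non-zero $U_v$-invariant function supported on the product of the Borel subgroup and $U_v$.

At $p$, let $B^- \subset G(F_p)$ be the lower triangular Borel subgroup. The square root of its modulus character takes $t = (t_{v,i}) \in M_p^\times$ to $\prod_{v,i} |t_{v,i}|_v^{i - (n+1)/2}$. So $\bigotimes_{v | p} \pi_v$ is the space of locally constant functions $f$ on $G(F_p)$ which transform on the left under $B^-$ by the character
\[ \theta(t) = \psi(t) \chi(t) \prod_{v,i} |t_{v,i}|_v^{i-1} = \psi(t) \widehat{\chi}(t) \prod_{v,i} \left( |t_{v,i}|_v \, \Nm_{F_v/\bbQ_p}(t_{v,i}) \right)^{i-1}. \]
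The first expression shows that $\theta = \psi$ on $\prod_{v | p} (\cO_v^\times)^n$, since $\chi$ is unramified at $p$. The second shows that all values of $\theta$ are $p$-adic units.

Take the function $f$ which is supported on the open and closed set $B^- N$ and equals $1$ on $N$. For diagonal $t$, the translate $tf$ is supported on $B^- \cdot tNt^{-1}$ and equals $\theta(t)$ on $tNt^{-1}$. Hence
\begin{equation}\label{eqn_eigenvalues_at_p}
tf = \psi(t) f \quad \Big( t \in \prod_{v | p} (\cO_v^\times)^n \Big), \qquad \sum_{u \in N/\alpha_{v,i} N \alpha_{v,i}^{-1}} u \alpha_{v,i} f = \theta(\alpha_{v,i}) f.
\end{equation}
In particular $f$ is fixed by the scalar units, on which $\psi$ is trivial. It is also fixed by $N$ and by some principal congruence subgroup. So it is fixed by $\prod_{v | p} I_v(c,c)$ for large $c$, and by (\ref{eqn_U_operator}) we have $\bU_v^i f = \theta(\alpha_{v,i}) f$.

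The product of these local vectors is an eigenvector for $\Tuniv$ in $(\pi^\infty)^{U(c,c)}$. By Theorem \ref{thm_cuspidal}, its system of eigenvalues $x_\psi$ is a classical ordinary point, and $x_\psi = \psi$ on $\Delta$. Since $\psi$ has $p$-power order, (\ref{eqn_hecke_polynomial}) and (\ref{eqn_eigenvalues_at_p}) show that the reduction of $x_\psi$ does not depend on $\psi$. By Proposition \ref{prop_control} it defines a maximal ideal $\ffrm$ of $\Tord$. The reduction of (\ref{eqn_hecke_polynomial}) is the characteristic polynomial of $\overline{\rho}(\Frob_v)$, so $\ffrm$ is non-Eisenstein.
\end{proof}

\begin{theorem}\label{thm_lower_bound}
Let $M/F$ satisfy conditions \textup{(a)} and \textup{(b)} of \S\ref{sec_character}, and let $U$ and $\ffrm$ be as above. Then
\[ \dim_{\Lambda[1/p]} \Hord_\ffrm[1/p] \geq \dim \Lambda[1/p] - l_0 + \delta(M) - \delta(F). \]
\end{theorem}

\begin{proof}
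Let $J = \Ann_\Lambda \Hord_\ffrm$, and consider the surjection $\Lambda \to \cO\llbracket \Gamma' \rrbracket$. Every finite order character of $\Gamma'$ extends to one of $\Gamma$, and so kills the image of $J$ by Propositions \ref{prop_points} and \ref{prop_control}. The image of $J$ is therefore zero in each group ring $\cO[\Gamma'/p^k\Gamma']$, and hence in $\cO\llbracket \Gamma' \rrbracket$. Thus $(\Lambda/J)[1/p]$ surjects onto $\cO\llbracket \Gamma' \rrbracket[1/p]$, which has dimension $r$ because $\Gamma' \cong \bbZ_p^r$. The theorem follows from (\ref{eqn_r}) and the equality $\dim \Lambda[1/p] = 2 l_0$.
\end{proof}

\section{Cyclic extensions and Leopoldt's conjecture}\label{sec_leopoldt}

We need only the upper bound in Hida's conjecture, and only after inverting $p$:

\begin{conjecture}[$\mathrm{NAL}_{\leq}(F,p,n)$]\label{conj_upper}
For every good $U$ as in \S\ref{sec_setup} and every non-Eisenstein maximal ideal $\ffrm \subset \Tord$, we have
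\[ \dim_{\Lambda[1/p]} \Hord_\ffrm[1/p] \leq \dim \Lambda[1/p] - l_0. \]
\end{conjecture}

\begin{remark}\label{rmk_conventions}
Hida's conjecture is stated twice in \cite{KT17}, and either statement implies this one. Their Conjecture 7.2 asserts equality here. Their Conjecture 1.1 implies the inequality because inverting $p$ lowers the dimension of $\Lambda$ by one, and that of a non-zero finite $\Lambda$-module by at least one.

The two statements use slightly different Hecke algebras, which makes no difference. The algebra of \cite[\S 6.5]{KT17}, defined in a derived category, surjects onto ours, and the preimage of $\ffrm$ gives the same localization of $\Hord$. The algebra of \cite[\S 1]{KT17} omits the operators $\bU_v^i$, and the corresponding localization contains $\Hord_\ffrm$ as a direct summand. Nor does the choice of coefficients matter, since Theorem \ref{thm_lower_bound} holds for every $\cO$.
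\end{remark}

Theorem \ref{thm_intro} is therefore a special case of the following result, as are Theorems 1.2 and 7.4 of \cite{KT17} (the case $K = \bbQ$ being trivial).

\begin{theorem}\label{thm_main}
Let $p$ be a prime and let $n \geq 2$. Assume $\mathrm{NAL}_{\leq}(F,p,n)$ for all imaginary CM fields $F$. Then $\delta(K) = 0$ for every totally real field $K$ whose degree divides a power of $n$.
\end{theorem}

The cyclic extensions that we need are supplied by the next lemma.

\begin{lemma}\label{lem_crossing}
Let $K$ be a totally real field, and let $g$ be an automorphism of $K$ with $g^n = 1$. There is an extension $M/F$ of imaginary CM fields satisfying conditions \textup{(a)} and \textup{(b)} of \S\ref{sec_character}, such that $K \subset M$ and $g$ is the restriction of an element of $\Gal(M/F)$.
\end{lemma}

\begin{proof}
Choose distinct primes $\ell_1, \ell_2 \neq p$ that split completely in $K(\zeta_{2n}, p^{1/n})$. Then $\ell_i \equiv 1 \bmod 2n$, and both $-1$ and $p$ are $n$th powers modulo $\ell_i$. So the subfield $L_i \subset \bbQ(\zeta_{\ell_i})$ of degree $n$ is totally real, and $p$ splits completely in it. Let $h_i$ generate $\Gal(L_i/\bbQ)$. Let $L_0$ be an imaginary quadratic field in which $p$ splits.

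The field $L_i$ is totally ramified at $\ell_i$, whereas $K$ is unramified at $\ell_1$ and $KL_1$ is unramified at $\ell_2$. Hence $K \otimes L_1 \otimes L_2$ is a totally real field, and
\[ M = K \otimes L_1 \otimes L_2 \otimes L_0 \]
is an imaginary CM field. The automorphism $\sigma = g \otimes h_1 \otimes h_2 \otimes 1$ has order $n$ and restricts to $g$. Its fixed field $F = F^+ L_0$ is an imaginary CM field.

For $i = 1, 2$, no non-trivial power of $\sigma$ is the identity on $L_i$, so $M = FL_i$. Thus $M/F$ is unramified outside $\ell_1$ and also outside $\ell_2$, which gives (a). Condition (b) holds because $M = F^+ L_0 L_1$ and $p$ splits completely in $L_0 L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We first prove the following assertion.
\begin{itemize}
\item[($\ast$)] If $g$ is an automorphism of a totally real field $L$ and $g^n = 1$, then $g$ acts trivially on $\cL(L)$.
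\end{itemize}
Let $M/F$ be the extension given by Lemma \ref{lem_crossing} for $L$ and $g$. Theorem \ref{thm_lower_bound} and $\mathrm{NAL}_{\leq}(F,p,n)$ give $\delta(M) \leq \delta(F)$. So $\cL(M) = \cL(F)$, and $\Gal(M/F)$ acts trivially on $\cL(M)$. Since $\cL(L) \subset \cL(M)$, this proves ($\ast$).

If $K/\bbQ$ is Galois of degree $n$, as in \cite{KT17}, then ($\ast$) applies to every element of the Galois group, and (\ref{eqn_descent}) gives
\[ \cL(K) = \cL(K)^{\Gal(K/\bbQ)} = \cL(\bbQ) = 0. \]

For the general case, note that ($\ast$) remains true if we assume only that $g^{n^k} = 1$ for some $k$. Indeed, by induction on $k$ the element $g^n$ acts trivially on $\cL(L)$. So $\cL(L) = \cL(L')$, where $L'$ is the fixed field of $g^n$, and ($\ast$) applies to $g|_{L'}$. Now let $L$ be the Galois closure of $K$, and let $H \subset \Gal(L/\bbQ)$ be the subgroup fixing every element of $\cL(K) \subset \cL(L)$. Then $H$ contains $\Gal(L/K)$, so its index divides a power of $n$. It also contains the Sylow subgroups for all primes dividing $n$, so its index is prime to $n$. Hence $H = \Gal(L/\bbQ)$, and $\cL(K) \subset \cL(\bbQ) = 0$.
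\end{proof}

\end{document}
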